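\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}

\title[The exponent pair conjecture for almost every phase]{The exponent pair conjecture for almost every smooth phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exponent pair conjecture predicts that an exponential sum of length $N$, whose smooth phase has size $t\geq N$, is
\[
O(N^{1/2}t^{\eps}).
\]
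We prove this bound for almost every phase, simultaneously for all $N$ and $t$. The random perturbation of the phase may be real analytic and arbitrarily small. We deduce the Lindel\"of hypothesis for the Dirichlet series of almost every smooth deformation of the integers. For almost every polynomial perturbation of a fixed degree $D\geq3$ we obtain the exponent $1/(D(D+1))$ in place of Bourgain's $13/84$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Write $e(x)=e^{2\pi ix}$. For $\beta\in\R$ let $\mathcal S^\beta$ be the space of real functions $\phi\in C^\infty[1,\infty)$ with $\phi^{(k)}(x)\ll_k x^{\beta-k}$ for all $k\geq1$. We call $\phi$ \emph{nondegenerate} if also $|\phi^{(k)}(x)|\gg x^{\beta-k}$ for $k=1,2,3$ and all large $x$. The basic problem of van der Corput's theory is to estimate
\begin{equation}\label{sum}
\sum_{n\in I}e(y\phi(n)),\qquad I\subset[N,2N],\qquad t:=|y|N^\beta\geq N\geq1,
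\end{equation}
where $I$ is an interval and $y$ is real. The classical phases are $\log x$, the powers $x^\beta$ with $0\neq\beta<1$, and the functions whose derivatives are asymptotic to theirs. For these phases the exponent pair conjecture, which says that $(\eps,\frac12+\eps)$ is an exponent pair, predicts that
\begin{equation}\label{conjecture}
\sum_{n\in I}e(y\phi(n))\ll_{\phi,\eps}N^{1/2}t^{\eps}
\end{equation}
for every $\eps>0$; see \cite{GK} and \cite[Chapter 3]{Montgomery}. The case $\phi(x)=\log x$ is the Lindel\"of hypothesis for $\zeta(s)$.

Van der Corput's method bounds \eqref{sum} by $N^{1/2}t^{\theta+\eps}$ with $\theta=1/6$. The method of Bombieri and Iwaniec \cite{BI} led to Huxley's value $\theta=32/205$ \cite{Huxley}. Combined with decoupling, it led to Bourgain's $\theta=13/84$ \cite{Bourgain}, the smallest value that we know of in the literature.

It is natural to ask whether the conjecture is at least typically true. Gonek, Graham and Lee \cite{GGL} conjectured a Lindel\"of hypothesis for generic real sequences. Broucke and Weish\"aupl \cite{BW} proved it almost surely when the terms of the sequence are chosen independently, by Hoeffding's inequality. Such sequences have no smoothness, and the values of a smooth phase are far from independent. As far as we know, \eqref{conjecture} has not been established for any nondegenerate phase.\footnote{The preprint \cite{Nakajima} announces the Lindel\"of bound for almost all Hurwitz zeta functions. We have not verified this claim and do not use it.}

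\subsection{The main result}

Fix numbers $r_l>0$ with $r_l\ll_A(1+l)^{-A}$ for every $A$, and let
\begin{equation}\label{g}
g(u)=\sum_{l\geq0}r_l\,(a_l\cos lu+b_l\sin lu),
\end{equation}
where the $a_l,b_l$ are independent and uniformly distributed on $[-1,1]$. For $\phi\in\mathcal S^\beta$ and a fixed $\kappa\geq0$ put
\[
\phi_g(x)=\phi(x)+\frac{x^\beta g(\log x)}{(1+\log x)^{\kappa}}.
\]
This function again lies in $\mathcal S^\beta$.

\begin{theorem}\label{main}
Let $\phi\in\mathcal S^\beta$. For almost every $g$ such that $\phi_g$ is nondegenerate, and for every $\eps>0$, we have
\[
\sum_{n\in I}e(y\phi_g(n))\ll_{\phi_g,\eps}N^{1/2}t^{\eps},
\]
uniformly for all $N\geq1$, all intervals $I\subset[N,2N]$ and all real $y$ with $t=|y|N^\beta\geq N$.
\end{theorem}

If $\phi$ is a classical phase and $\kappa>0$, then every $\phi_g$ is a classical phase. So the exponent pair conjecture holds for almost every member of this family. The $r_l$ may be as small as we please, and $g$ is real analytic if they decay exponentially.

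\begin{remark}
Since $\phi$ is arbitrary, the nondegenerate phases that violate \eqref{conjecture} form a shy subset of $\mathcal S^\beta$ in the sense of \cite{HSY}. Exceptions do occur in this generality, for instance $\phi(x)=x^3$. The exponent $1/2$ cannot be lowered, as the mean square over $y$ shows.
\end{remark}

\subsection{Decoupling and the method of proof}

For one value of $t$ we average over the phase. A maximal inequality then gives uniformity in $t$ and $I$, and the Borel--Cantelli lemma gives an almost sure statement. Maximal inequalities of this kind go back to Gallagher \cite{Gallagher}. Chatzakos and Dimakis \cite{CD} used this three-step scheme to obtain square root cancellation at almost every point in the hyperbolic lattice counting problem. There a second moment suffices. Our sum changes whenever $t$ moves by one unit, so the exceptional probability for each $t$ must be smaller than $t^{-1}$. A second moment gives only $t^{-2\eps}$.

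We obtain the stronger bound by estimating a level set directly (Theorem \ref{levelset}). Perturb the phase by a polynomial of degree $D$. As a function of the coefficients, the sum has frequencies on the moment curve. Cut it into pieces of relative length $\delta$, and call the sum of the squares of the pieces the energy at scale $\delta$. At $\delta=t^{-1/3}$ the pieces are quadratic Weyl sums, and the energy can be controlled for every phase. We then alternate between two estimates. Where the energy at scale $t^{-1/n}$ is controlled, refined decoupling bounds the moment of order $n(n+1)$ of all longer pieces. In turn, a high-low argument converts such moments into control of the energy at larger scales, outside a set of measure less than $t^{-1}$. The main point is that this alternation never stops. It passes through $n=3,5,14,44,88,\dots$.

The one deep input is the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. We prove the refinements that we need, but their ideas are known. Refined decoupling appears in \cite{GIOW}; see \cite{DGW,CLPY} for the moment curve and \cite{GGGHMW} for the cone in $\R^3$. The high-low method and the pruning of wave packets come from \cite{GSW,GMW}. They were developed for the moment curve and its cones in \cite{GGW,GM,JO}. The passage from a cone to a curve is due to Pramanik and Seeger \cite{PS}.

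\subsection{The Lindel\"of hypothesis for smooth frequencies}

Suppose that $\sum l^3r_l\leq1/20$, and define
\[
\zeta_g(s)=\sum_{n\geq1}\ell_n^{-s},\qquad \ell_n=n\,e^{g(\log n)}.
\]
For $g=0$ this is the Riemann zeta function.

\begin{theorem}\label{lindelof}
The function $\zeta_g$ continues meromorphically to $\mathbb C$, with no poles outside $1+i\Z$. For almost every $g$ and every $\eps>0$,
\[
\zeta_g(\tfrac12+it)\ll_{g,\eps}(1+|t|)^{\eps}\qquad(t\in\R).
\]
\end{theorem}

\subsection{Finitely many parameters}

Three random parameters already give the exponent $1/12$.

\begin{theorem}\label{finite}
Let $f\in C^\infty[1,2]$ be real and let $D\geq3$. For almost every real polynomial $P$ of degree at most $D$ such that the first three derivatives of $f+P$ have no zero in $[1,2]$, and for every $\eps>0$,
\[
\sum_{n\in I}e\bigl(t(f+P)(n/N)\bigr)\ll_{f,P,\eps}N^{1/2}\,t^{\frac1{D(D+1)}+\eps},
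\]
uniformly for $N\in\{1,2,4,\dots\}$, all intervals $I\subset[N,2N]$ and all real $t\geq N$.
\end{theorem}

\subsection{Limitations of the method}

We do not prove \eqref{conjecture} for any prescribed phase, and we obtain nothing new for $\zeta(s)$ itself. The number of parameters used grows as $\eps\to0$. In particular the method does not apply to one-parameter families such as $x^\beta$ or $\log(x+\alpha)$.

\section{Harmonic analytic background}

\subsection{Wave packets}

Fix $D\geq3$ and let $T$ be large. Put $\gamma_n(s)=(s,s^2,\dots,s^n)$ and $Q=[-1,1]^D$. For $\omega\in\R^D$ let $P_\omega(x)=\omega\cdot\gamma_D(x)$. The \emph{spectrum} of a function is the support of its Fourier transform.

For an interval $J=[x_J,x_J+\delta)\subset[0,1)$ define linear maps of $\R^D$ by
\[
(L_J^\circ\omega)_l=T\delta^l\,\frac{P_\omega^{(l)}(x_J)}{l!},\qquad
(L_J\omega)_l=\max(T\delta^l,1)\,\frac{P_\omega^{(l)}(x_J)}{l!}\qquad(1\leq l\leq D).
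\]
Taylor's formula reads
\begin{equation}\label{taylor}
TP_\omega(x_J+s\delta)=TP_\omega(x_J)+L_J^\circ\omega\cdot\gamma_D(s).
\end{equation}
If $J'\subset J$ has left endpoint $x_J+s\delta$ and length $\sigma\delta$, differentiation gives
\begin{equation}\label{sub}
(L^\circ_{J'}\omega)_l=\frac{\sigma^l}{l!}\,L_J^\circ\omega\cdot\gamma_D^{(l)}(s).
\end{equation}
Since $|L_J\omega|\asymp|L_J^\circ\omega|+|\omega|$, it follows that
\begin{equation}\label{nested}
|\omega|\ll|L_{J'}\omega|\ll|L_J\omega|.
\end{equation}

A bounded function $G$ on $\R^D$ is \emph{adapted to $J$ with constant $C\geq1$} if
\[
G(\omega)=e(TP_\omega(x_J))\,b(L_J\omega),
\]
where $b$ has spectrum in $[-C,C]^D$. By \eqref{taylor}, the function $e(TP_\omega(x))$ is adapted to $J$ when $x=x_J+O(\delta)$. By \eqref{taylor} and \eqref{nested}, a function adapted to $J'\subset J$ with constant $C$ is adapted to $J$ with constant $O(C)$.

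Fix a Schwartz function $\varphi$ with spectrum in $[-\frac12,\frac12]^D$ and $\widehat\varphi=1$ on $[-\frac13,\frac13]^D$. Let $\Gamma_J=(4CL_J)^{-1}\Z^D$. The sampling theorem, applied to $b$, gives
\begin{equation}\label{packets}
G=\sum_{z\in\Gamma_J}G(z)\varphi_{J,z},\qquad
\varphi_{J,z}(\omega)=e(TP_{\omega-z}(x_J))\,\varphi(4CL_J(\omega-z)).
\end{equation}
The terms of this sum are the \emph{wave packets} of $G$. Every subsum is adapted to $J$ with constant $2C$, and $\sum_z|\varphi_{J,z}|\ll1$.

\begin{lemma}\label{sampling}
Let $G$ be adapted to $J$ with constant $C$, let $Z\subset\Gamma_J$, and put $F=\sum_{z\in Z}G(z)\varphi_{J,z}$. Let $p\geq1$, and let $V>0$ satisfy $V(\omega+u)\leq C'V(\omega)(1+|L_Ju|)^{C'}$. Then
\[
\int|F|^pV\ll\frac1{\det L_J}\sum_{z\in Z}|G(z)|^pV(z)\ll\int|G|^pV,
\]
with constants depending on $D,p,C,C'$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $|F|^p\ll\sum_{z\in Z}|G(z)|^p|\varphi_{J,z}|$. The function $b$ is unchanged by convolution with $(4C)^D\varphi(4C\,\cdot)$, so also $|G(z)|^p\ll\det L_J\int|G(\omega)|^p|\varphi(4CL_J(z-\omega))|\,d\omega$. Both claims follow from the rapid decay of $\varphi$.
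\end{proof}

\subsection{Decoupling with weights}

Let $K$ be a power of two. For $s\in\{0,\frac1K,\dots,1-\frac1K\}$ put
\[
\mathcal U_s=\Bigl\{\gamma_n(s)+\sum_{l=1}^n\xi_lK^{-l}\gamma_n^{(l)}(s):|\xi_l|\leq C\Bigr\}\subset\R^n.
\]
For a suitable constant $C$, this box contains any given $O(K^{-n})$-neighbourhood of the arc $\gamma_n([s,s+1/K])$. We use the decoupling theorem in the following form; see \cite[Theorem 1.2 and Section 3]{GLYZ}.

\begin{theorem}[Bourgain--Demeter--Guth \cite{BDG}]\label{bdg}
Let $n\geq1$ and $q=n(n+1)/2$. If the Schwartz functions $F_s$ have spectrum in $\mathcal U_s$, then for every $\nu>0$
\[
\Bigl\|\sum_sF_s\Bigr\|_{L^{2q}(\R^n)}^2\ll_{n,C,\nu}K^\nu\sum_s\|F_s\|_{L^{2q}(\R^n)}^2.
\]
\end{theorem}

\begin{lemma}\label{weighted}
Let $q=n(n+1)/2$. Let $F_s$ be bounded with spectrum in $\mathcal U_s$, and let $V_s>0$ satisfy $V_s(a+v)\leq CV_s(a)(1+K^{-n}|v|)^C$. Then
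\[
\int_{\R^n}\Bigl|\sum_sF_s\Bigr|^{2q}\Bigl(\sum_sV_s\Bigr)^{1-q}\ll_{n,C,\nu}K^{\nu}\sum_s\int_{\R^n}|F_s|^{2q}V_s^{1-q}.
\]
For arbitrary $F_s$ and $V_s>0$ the inequality holds with $K^{2q}$ in place of $K^\nu$.
\end{lemma}

\begin{proof}
Let $\psi\neq0$ be a Schwartz function with spectrum in the unit ball. Let $\psi_a$ be the function $\psi(K^{-n}(\cdot-a))$, normalized in $L^{2q}$. Theorem \ref{bdg}, with a larger $C$, and H\"older's inequality give
\[
\Bigl\|\psi_a\sum_sF_s\Bigr\|_{2q}^{2q}\ll K^\nu\Bigl(\sum_sV_s(a)\Bigr)^{q-1}\sum_sV_s(a)^{1-q}\|\psi_aF_s\|_{2q}^{2q}.
\]
Divide by $(\sum V_s(a))^{q-1}$ and integrate over $a$. For $V=V_s$ and for $V=\sum V_s$ we have $\int V(a)^{1-q}|\psi_a(v)|^{2q}\,da\asymp V(v)^{1-q}$, which proves the first claim. The second follows from H\"older's inequality alone.
\end{proof}

\section{The level set estimate}

This section proves the following theorem, which involves no arithmetic.

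\begin{theorem}\label{levelset}
Let $D\geq3$ and $\eps>0$. There is $\eta=\eta(D,\eps)\in(0,1)$ such that the following holds for $T\geq T_0(D,\eps,C_0)$. Let $\delta\in[T^{-1/3},1]$ be a power of two. For each dyadic interval $J\subset[0,1)$ of length $\delta$, let $G_J$ be adapted to $J$ with constant $C_0$, and suppose that $\|G_J\|_\infty^2\leq\delta$. Then
\[
\Bigl|\Bigl\{\omega\in Q:\Bigl|\sum_JG_J(\omega)\Bigr|>T^{\frac1{D(D+1)}+\eps}\Bigr\}\Bigr|\leq T^{-1-\eta}.
\]
\end{theorem}

Let $\eta$ be small in terms of $D$ and $\eps$, and let $\nu>0$ be small in terms of $D$ and $\eta$. Let $K\in[T^\eta,2T^\eta)$ be a power of two, and put $R=T^\nu$. In this section, constants implied by $\ll$ may depend on $D,C_0,\eta,\nu$. We write
\[
X\lesssim X'\ \text{ if }\ X\ll R^{C(D,\eta)}X',\qquad X\lessapprox X'\ \text{ if }\ X\ll K^{C(D)}X'.
\]
We compose relations $\lesssim$ a number of times bounded in terms of $D$ and $\eta$, and relations $\lessapprox$ a number of times bounded in terms of $D$ only. By the choice of $\nu$, each relation $\lesssim$ below implies $\lessapprox$.

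Let $\delta_0=K^{-\bar k}$ be the least integer power of $K$ with $\delta_0\geq\delta$. Group the $G_J$ into intervals of length $\delta_0$ and divide by $K^{1/2}$. The hypotheses then hold with $\delta_0$ in place of $\delta$, and with a larger $C_0$. So we assume that $\delta=\delta_0$, and that
\[
\Bigl|\sum_JG_J\Bigr|\geq\Lambda>1\quad\text{on a set }Y\subset Q\text{ with }|Y|\geq(TK)^{-1}.
\]
Note that this forces $\bar k\geq1$. As $\eta$ is small, it suffices to prove
\begin{equation}\label{goal}
\Lambda^{D(D+1)}\lessapprox T.
\end{equation}
For $0\leq k\leq\bar k$ let $\delta_k=K^k\delta_0$, and let $\cD_k$ be the set of dyadic intervals of length $\delta_k$ in $[0,1)$. We have $\bar k\leq1/\eta$. The \emph{children} of $J\in\cD_k$ are the $K$ intervals of $\cD_{k-1}$ contained in $J$.

\subsection{Selecting wave packets}

For $k=0,\dots,\bar k$ we construct a number $A_k>0$, a set $Y_k\subset Y_{k-1}$, where $Y_{-1}=Y$, and functions
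\[
F_J=\sum_{z\in Z_J}G_J(z)\varphi_{J,z}\qquad(J\in\cD_k),
\]
where $Z_J\subset\Gamma_J$. For $k=0$ the $G_J$ are given. For $k\geq1$ we define $G_J$ as the sum of the $F_{J'}$ over the children $J'$ of $J$. By induction, $G_J$ and $F_J$ are adapted to $J$ with constant $O(1)$, and
\begin{equation}\label{cap}
\|F_J\|_\infty\ll\|G_J\|_\infty\ll\delta_k\delta_0^{-1/2}.
\end{equation}
The construction will ensure the following.
\begin{enumerate}
\item[(a)] $A_k\leq|G_J(z)|^2<2A_k$ for all $J\in\cD_k$ and $z\in Z_J$.
\item[(b)] For each such $z$ there is $\omega\in Y_{k-1}$ with $|L_J(\omega-z)|\leq R$.
\item[(c)] $|\sum_{J\in\cD_k}F_J|\gg\Lambda(\log T)^{-k-1}$ on $Y_k$, and $|Y_k|\gg|Y|(\log T)^{-k-1}$.
\end{enumerate}

At step $k$, expand each $G_J$ by \eqref{packets}. Discard the packets that fail (b) and those with $|G_J(z)|<T^{-1}$. This changes $\sum_JG_J$ by $O(T^{-2/3})$ on $Y_{k-1}$. By \eqref{cap}, the remaining packets fall into $O(\log T)$ classes according to the dyadic size of $|G_J(z)|^2$. By the pigeonhole principle, one class satisfies (c) on some subset of $Y_{k-1}$. This class defines $A_k$ and the $Z_J$. To obtain $Y_k$ we remove from this subset, when $k\geq1$, the set $\cB_k$ of Proposition \ref{highlow} below. That set depends only on the packets selected so far and has measure at most $T^{-1}K^{-2}$, so (c) is preserved.

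The number $\mu_k=1/\det L_J$ is the same for all $J\in\cD_k$. Define the \emph{mass} at step $k$, and its normalized version, by
\[
m_k=A_k\mu_k\sum_{J\in\cD_k}|Z_J|,\qquad W_k=Tm_k.
\]
By (b) and \eqref{nested}, every $z\in Z_J$ satisfies $|z|\ll R$. Hence $\mu_k|Z_J|\lesssim1$. Since $A_0\leq\delta_0$, we get $m_0\lesssim1$.

For $v=(v_1,v')\in\R\times\R^{D-1}$ put
\[
w_k(v)=(1+|v_1|)^{-2}(1+|v'|)^{-d_k},\qquad d_k=(k+1)(D+2).
\]
These weights satisfy
\begin{equation}\label{slow}
w_k(a+v)\leq w_k(a)(1+|v|)^{d_k+2}.
\end{equation}
For $I\in\cD_h$ with $h\geq k$, the \emph{energy} of $I$ at step $k$ is
\[
E_I^k(\omega)=A_k\sum_{\substack{J\in\cD_k\\J\subset I}}\ \sum_{z\in Z_J}w_k(L_J(\omega-z)).
\]
From (a) and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{energy}
|F_J|^2\ll E_J^k\ll A_k\quad(J\in\cD_k),\qquad\sum_{J\in\cD_k}\int E_J^k\ll m_k.
\end{equation}

\subsection{Refined decoupling}

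A bound for the energy at one step controls a high moment at every later step.

\begin{proposition}\label{refined}
Let $i<k$ and $1\leq n\leq D$, with $T\delta_i^n\geq1$, and put $q=n(n+1)/2$. Suppose that $E_J^i\leq\Phi$ on $Y_i$ for every $J\in\cD_k$. Then
\[
A_k^{q-1}m_k\lessapprox\Phi^{q-1}m_i.
\]
\end{proposition}

\begin{proof}
For $i\leq h\leq k$ and $J\in\cD_h$ put $V_J=E_J^i$. Either $V_J>0$ everywhere, or $V_J=0$ and $F_J=0$; we omit intervals of the second kind. Let
\[
\Sigma_h=\sum_{J\in\cD_h}\int|F_J|^{2q}V_J^{1-q}.
\]
By \eqref{energy}, $\Sigma_i\ll m_i$. For $h>i$, the bounds \eqref{nested} and \eqref{slow} allow us to use Lemma \ref{sampling} with the weight $V_J^{1-q}$. Thus
\begin{equation}\label{chain}
\Sigma_h\ll\mu_hA_h^q\sum_{J\in\cD_h}\sum_{z\in Z_J}V_J(z)^{1-q}\ll\sum_{J\in\cD_h}\int|G_J|^{2q}V_J^{1-q}.
\end{equation}
The right side is always $O(K^{2q}\Sigma_{h-1})$. We claim that it is $\lesssim\Sigma_{h-1}$ if $h>i+n$.

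Fix $J\in\cD_h$. For $v\in\R^n$ define $\omega(v)$ by $L_J^\circ\omega(v)=(v,0)$. The polynomial $P_{\omega(v)}$ has degree at most $n$, and $T\delta_i^n\geq1$. So $L_\theta\omega(v)=L^\circ_\theta\omega(v)$ for all intervals $\theta$ of length at least $\delta_i$. Restrict all functions to an affine subspace $\{\omega_0+\omega(v)\}$ and remove the common factor $e(TP_{\omega(v)}(x_J))$. By \eqref{taylor} and \eqref{sub}, the function $F_{J'}$ of the child with left endpoint $x_J+s\delta_h$ then has spectrum in $\mathcal U_s$. Also $|L_\theta\omega(v)|\ll K^{-n}|v|$ for $\theta\in\cD_i$ inside $J$. So the weights $V_{J'}$ satisfy the hypothesis of Lemma \ref{weighted}. Applying that lemma and integrating over the subspaces proves the claim.

The factor $K^{2q}$ is lost at most $n$ times. Hence the middle term of \eqref{chain} for $h=k$ is $\lessapprox m_i$. Finally $Y_{k-1}\subset Y_i$, so (b), \eqref{nested} and \eqref{slow} give $V_J(z)\lesssim\Phi$ for $J\in\cD_k$ and $z\in Z_J$.
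\end{proof}

\subsection{The high-low estimate}

In the other direction, moments control the growth of the energy. For $3\leq j\leq D$ put
\[
\rho_j=\frac{j(j-1)}2+1,\qquad\Pi_{j,k}=\prod_{l=1}^j\max\Bigl(1,\frac1{T\delta_k^l}\Bigr),
\]
and define
\begin{equation}\label{X}
X_k=\min_{3\leq j\leq D}\bigl(A_k^{\rho_j-1}\,W_k\,\Pi_{j,k}\bigr)^{1/\rho_j}.
\end{equation}

\begin{proposition}\label{highlow}
Let $k\geq1$. There is a set $\cB_k$ of measure at most $T^{-1}K^{-2}$ such that, for all $h\geq k$ and $I\in\cD_h$,
\[
E_I^k\lesssim E_I^{k-1}+K^{C(D)}X_k\qquad\text{on }Q\setminus\cB_k.
\]
\end{proposition}

\begin{proof}
Let $j$ attain the minimum in \eqref{X}. Put $n=j-1$ and $q=n(n+1)/2=\rho_j-1$. For $J\in\cD_k$, let $M_J$ be the linear map whose first $j$ coordinates are those of $L_J^\circ$ and whose other coordinates are those of $L_J$. Convolving $w_k$ with a suitable nonnegative Schwartz function, we find $u\asymp w_k$ with spectrum in $[-1,1]^D$. Define
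\[
U_J(\omega)=A_k\sum_{z\in Z_J}u(M_J(\omega-z)),\qquad U_I=\sum_{J\subset I}U_J.
\]
As before we omit the $J$ with $Z_J=\emptyset$. The maps $M_J$ and $L_J$ differ only in coordinates $l$ with $T\delta_k^l<1$. In such a coordinate $(L_Jz)_l=O(R)$, so it takes $O(R)$ values on $Z_J$. Therefore
\begin{equation}\label{U}
E_J^k\ll U_J\lesssim A_k,\qquad\sum_J\int U_J\ll m_k\Pi_{j,k},
\end{equation}
and $|(L_J-M_J)(\omega-z)|\ll R$ for $\omega\in Q$ and $z\in Z_J$.

A smooth partition of unity in the first frequency variable $\xi_1$ gives $u=u_0+\sum_au_a$. Here $u_0$ has spectrum in $|\xi_1|\leq2/K$. The index $a$ runs over $O(K^j)$ numbers with $K^{-1}\ll|a|\ll1$, and $u_a$ has spectrum in $\{\xi\in[-1,1]^D:|\xi_1-a|\leq K^{-j}\}$. These pieces are convolutions of $u$ in the variable $v_1$, at scales $K$ and $K^j$ respectively. Hence
\[
|u_0(v)|\ll\widetilde w(v):=K^{-1}w_k(v_1/K,v'),\qquad|u_a(v)|\ll w_k(Sv),
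\]
where $Sv=(K^{-j}v_1,v')$. Write $U_J=U_{J,0}+\sum_aU_{J,a}$ accordingly.

\emph{The low part.} Let $\omega\in Q$. By (a), \eqref{slow} and Lemma \ref{sampling},
\[
|U_{J,0}(\omega)|\lesssim\sum_{z\in Z_J}|G_J(z)|^2\,\widetilde w(L_J(\omega-z))\ll\int|G_J(\omega+L_J^{-1}v)|^2\,\widetilde w(v)\,dv.
\]
Let $J'$ be a child of $J$. As a function of $v_1$, $F_{J'}(\omega+L_J^{-1}v)$ has spectrum within $O(1/K)$ of $x_{J'}/\delta_k$. These $K$ points are $1/K$-separated. Moreover $(1+|v_1|/K)^{-2}$ is comparable to a function with spectrum in $[-1/K,1/K]$. By orthogonality in $v_1$ and \eqref{energy}, the last integral is
\[
\ll\sum_{J'}\int E_{J'}^{k-1}(\omega+L_J^{-1}v)\,\widetilde w(v)\,dv.
\]
Now $L_{J'}L_J^{-1}v=(v_1/K,0)+O(|v'|)$ by \eqref{nested}, and $d_k-d_{k-1}-2=D$. So \eqref{slow} gives, for every $b\in\R^D$,
\[
\int w_{k-1}(b+L_{J'}L_J^{-1}v)\,\widetilde w(v)\,dv\ll\int_\R\frac{w_{k-1}(b_1+s,b')}{(1+|s|)^2}\,ds\ll w_{k-1}(b).
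\]
We conclude that
\begin{equation}\label{low}
|U_{J,0}|\lesssim E_J^{k-1}\qquad\text{on }Q.
\end{equation}

\emph{The high part.} Fix $a$ and define
\[
H_I=\sum_{J\subset I}U_{J,a},\qquad V_I(\omega)=A_k\sum_{J\subset I}\sum_{z\in Z_J}w_k(SM_J(\omega-z)),
\]
where $J$ runs over $\cD_k$. Then $|H_I|\ll V_I\ll K^{2j}U_I$. Put $\Sigma_h=\sum_{I\in\cD_h}\int|H_I|^{2q}V_I^{1-q}$. We claim that
\begin{equation}\label{high}
\Sigma_h\lessapprox A_k^q\,m_k\,\Pi_{j,k}=T^{-1}X_k^{q+1}\qquad(h\geq k).
\end{equation}
For $h=k$ this follows from \eqref{U}. We always have $\Sigma_h\ll K^{2q}\Sigma_{h-1}$. So it suffices to show that $\Sigma_h\lesssim\Sigma_{h-1}$ when $h>k+j$.

Fix $I\in\cD_h$ and put $\sigma=\delta_k/\delta_h\leq K^{-j}$. For $v\in\R^n$ define $\omega(v)$ by the polynomial identity
\[
aT\delta_k\,P'_{\omega(v)}(x_I+s\delta_h)=v\cdot\gamma_n(s).
\]
Then $P_{\omega(v)}$ has degree at most $j$, so $M_J\omega(v)=L_J^\circ\omega(v)$. If $J\subset I$ and $x_J=x_I+s_J\delta_h$, then
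\[
(M_J\omega(v))_{l+1}=\frac{\sigma^l\,v\cdot\gamma_n^{(l)}(s_J)}{a\,(l+1)!}\qquad(l\geq0).
\]
For $l\geq1$ this is $O(K^{-n}|v|)$. On the spectrum of $u_a$ we have $\xi_1/a=1+O(K^{-n})$. Hence the restriction of $U_{J,a}$ to a subspace $\{\omega_0+\omega(v)\}$ has spectrum within $O(K^{-n})$ of $\gamma_n(s_J)$. For each child $I'$ of $I$, the restriction of $H_{I'}$ therefore has spectrum in the corresponding box $\mathcal U_s$. Also $|SM_J\omega(v)|\ll K^{-n}|v|$, so the weights $V_{I'}$ satisfy the hypothesis of Lemma \ref{weighted}. That lemma gives $\Sigma_h\lesssim\Sigma_{h-1}$, and \eqref{high} follows.

\emph{The exceptional set.} By \eqref{high} and Chebyshev's inequality, there is a set $\cB_k$ of measure at most $T^{-1}K^{-2}$ outside which
\[
|H_I|^{2q}V_I^{1-q}\lessapprox X_k^{q+1}\qquad\text{for all $a$ and $I$}.
\]
Take a point of $Q\setminus\cB_k$. If $U_I\leq2\sum_{J\subset I}|U_{J,0}|$ there, then $U_I\lesssim E_I^{k-1}$ by \eqref{low}. Otherwise $|H_I|\gg K^{-j}U_I$ for some $a$. Since $V_I\ll K^{2j}U_I$, this gives $U_I\lessapprox X_k$. As $E_I^k\ll U_I$, the proof is complete.
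\end{proof}

By \eqref{energy}, $E_I^0\ll|I|$. Iterating Proposition \ref{highlow}, we obtain
\begin{equation}\label{iterated}
E_I^i\lessapprox|I|+\max_{1\leq k\leq i}X_k\qquad\text{on }Y_i.
\end{equation}
Only powers of $R$ accumulate in this iteration.

\subsection{Passing through the scales}

Let $k(n)$ be the least $k$ with $\delta_k\geq T^{-1/n}$. Thus $k(3)=0$, and $\delta_k\leq KT^{-1/n}$ for $1\leq k\leq k(n)$. By (c) and \eqref{energy} with $k=\bar k$,
\begin{equation}\label{top}
\Lambda^2\lessapprox A_{\bar k},\qquad\Lambda^2\lessapprox W_{\bar k}.
\end{equation}
Together with Proposition \ref{refined} for $n=1$, this gives
\begin{equation}\label{mass}
1\lessapprox W_k\lessapprox W_i\lessapprox T\qquad(i\leq k).
\end{equation}
We say that $\mathbf S(n,b)$ holds if
\[
X_k\lessapprox W_k^{-1/b}\qquad\text{for }1\leq k\leq k(n).
\]
By \eqref{mass}, this property persists when $b$ increases or $n$ decreases. Suppose that it holds for some $n\leq D$, and put $i=k(n)$ and $q=n(n+1)/2$. Then \eqref{iterated}, \eqref{mass} and Proposition \ref{refined} give
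\begin{equation}\label{restart}
A_k^{q-1}W_k\lessapprox\bigl(\delta_k+W_i^{-1/b}\bigr)^{q-1}W_i\qquad(k>i).
\end{equation}

\begin{proposition}\label{bootstrap}
$\mathbf S(D,b)$ holds for some $b=b(D)$.
\end{proposition}

\begin{proof}
For $D=3$ there is nothing to prove. Put $\lambda_k=A_k/\delta_k$. By \eqref{cap}, we have $\lambda_k\lessapprox T^{1/3-1/n}$ for $k\leq k(n)$ and $n\geq3$. By \eqref{energy}, we may always take $\Phi\asymp\lambda_i\delta_k$ in Proposition \ref{refined}. This gives
\[
\lambda_k^{q-1}m_k\lessapprox\lambda_i^{q-1}m_i\qquad\bigl(k\geq i=k(n),\ q=n(n+1)/2,\ n\leq D\bigr).
\]
Use these two facts for $n=3,4,5$ in turn. For every $k$ they yield
\begin{equation}\label{moments}
\lambda_k^5m_k\lessapprox1,\qquad\lambda_k^9m_k\lessapprox(T^{1/12})^4=T^{1/3},\qquad\lambda_k^{14}m_k\lessapprox(T^{2/15})^5\,T^{1/3}=T,
\end{equation}
the last one provided that $D\geq5$.

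\emph{The first scales.} Let $4\leq j\leq\min(D,7)$ and $k(j-1)<k\leq k(j)$. Then $\Pi_{j,k}\lessapprox(T\delta_k^j)^{-1}$ and $\delta_k\lessapprox T^{-1/j}$. So \eqref{X} gives
\[
X_k^{\rho_j}\lessapprox\delta_k^{\rho_j-1-j}\lambda_k^{\rho_j-1}m_k\lessapprox T^{-(j-3)/2}\lambda_k^{\rho_j-1}m_k.
\]
We insert the first bound of \eqref{moments} for $j=4,5$ and the third for $j=6,7$. Since $m_k\lessapprox1$, we get
\begin{align*}
j=4:\qquad&X_k^{7}\lessapprox T^{-1/2}\lambda_k^{6}m_k\lessapprox T^{-1/2}m_k^{-1/5}\lessapprox W_k^{-1/2},\\
j=5:\qquad&X_k^{11}\lessapprox T^{-1}\lambda_k^{10}m_k\lessapprox W_k^{-1},\\
j=6:\qquad&X_k^{16}\lessapprox T^{-3/2}\lambda_k^{15}m_k\lessapprox T^{-3/7}m_k^{-1/14}\lessapprox W_k^{-3/7},\\
j=7:\qquad&X_k^{22}\lessapprox T^{-2}\lambda_k^{21}m_k\lessapprox W_k^{-1/2}.
\end{align*}
Thus $\mathbf S(\min(D,5),14)$ and $\mathbf S(\min(D,7),44)$ hold. From now on let $D>7$.

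\emph{The later scales.} Suppose that $\mathbf S(n,b)$ holds, where $n\leq D$ and $b\leq q-1$ with $q=n(n+1)/2$. Let $i=k(n)<k\leq k(b)$. Then $\delta_k\lessapprox T^{-1/b}\lessapprox W_i^{-1/b}$. So \eqref{restart} and \eqref{mass} give
\[
A_k\lessapprox W_i^{-1/b}\,(W_i/W_k)^{1/(q-1)}\lessapprox W_k^{-1/b}.
\]
If also $k>k(j)$ with $j\leq D$, then $\Pi_{j,k}=1$, and hence
\begin{equation}\label{later}
X_k^{\rho_j}\lessapprox W_k^{1-(\rho_j-1)/b}.
\end{equation}

First take $n=5$, $b=14$ and $j=7$. Then $X_k^{22}\lessapprox W_k^{-1/2}$ for $k(7)<k\leq k(14)$, so $\mathbf S(14,44)$ holds. Next take $j=n$. If $\rho_n\geq2b+2$, the exponent in \eqref{later} is at most $-\rho_n/(2b)$. Therefore
\[
\mathbf S(n,b)\ \Longrightarrow\ \mathbf S(b,2b)\qquad\text{if }n\leq D\text{ and }n(n-1)/2\geq2b+1.
\]
The last inequality holds for $(n,b)=(14,44)$, and for $b=2n$ when $n\geq44$. We obtain $\mathbf S(44,88)$, $\mathbf S(88,176)$, and so on, stopping as soon as the first entry is at least $D$.
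\end{proof}

\subsection{Completing the proof of Theorem \ref{levelset}}

Since $\bar k\geq1$ and $K<T^{1/D}$, we have $\bar k>k(D)$. Apply \eqref{restart} with $n=D$ and $k=\bar k$, so that $2q=D(D+1)$. By \eqref{top} and \eqref{mass},
\[
\Lambda^{2q}\lessapprox A_{\bar k}^{q-1}W_{\bar k}\lessapprox T.
\]
This is \eqref{goal}.\qed

\section{The maximal estimate and the proof of Theorem \ref{main}}

Fix a compact interval $\cI\subset[0,1]$ and constants $c_0,C_1,C_2,\ldots>0$. We call a real function $f\in C^\infty(\cI)$ \emph{admissible} if
\[
|f^{(k)}|\leq C_k\quad(k\geq1),\qquad|f^{(k)}|\geq c_0\quad(k=1,2,3).
\]
We use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. It says that if $|\Theta''|\asymp\alpha$ on an interval of length at most $M$, where $M\geq1$, then over that interval
\begin{equation}\label{vdc}
\sum e(\Theta(n))\ll M\alpha^{1/2}+\alpha^{-1/2}.
\end{equation}

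\subsection{Large quadratic sums}

The following lemma is a smooth form of the classical description of large Weyl sums. We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{lemma}\label{quadratic}
Let $B$ be large, $1\leq M\leq B^{O(1)}$ and $\lambda\geq B^5$. Let $\psi$ be supported in $[-3,3]$, with $\psi^{(k)}\ll_kB^k$ for $k\geq0$. Suppose that
\[
\Bigl|\sum_{h\in\Z}\psi(h/M)\,e(\alpha_1h+\alpha_2h^2/2)\Bigr|^2\geq\lambda M.
\]
Then there are coprime integers $a$ and $q\geq1$ such that
\[
\Delta:=\frac qM+M|q\alpha_2-a|\ll\frac{B^2}\lambda,\qquad\|2q\alpha_1\|\leq B^2\Delta.
\]
\end{lemma}

\begin{proof}
Expand the square, fix the difference $d$ of the two variables, and apply Poisson summation. For every $A$ this gives
\[
\lambda\ll\sum_{|d|\leq6M}\ \sum_{l\in\Z}(1+M|d\alpha_2-l|/B)^{-A}.
\]
The terms with $M|d\alpha_2-l|>B^2$ contribute $O(1)$ if $A$ is large. So the unimodular lattice of points $(d/M,M(d\alpha_2-l))$ has $\gg\lambda$ points in a disc of radius $O(B^2)$. The number of such points is $O(B^4+B^2/\Delta)$, where $\Delta$ is the least $\ell^1$ norm of a nonzero lattice vector. Hence $\Delta\ll B^2/\lambda$. In particular $\Delta<1$, so the shortest vector has $d\neq0$. It provides $q$ and $a$.

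Write $\alpha_2=a/q+\zeta$. The factor $e(ah^2/(2q))$ has period $2q$, so it is a combination of the $2q$ characters $e(lh/(2q))$ with coefficients of modulus at most one. The $k$th derivative of $\psi(s)e(\zeta M^2s^2/2)$ is $O((B\Delta M/q)^k)$. By Poisson summation, our sum is therefore
\[
\ll M\sum_{l\in\Z}\Bigl(1+\frac{|2q\alpha_1-l|}{B\Delta}\Bigr)^{-A}.
\]
If $\|2q\alpha_1\|>B^2\Delta$, this is $O(1)$ for large $A$, a contradiction.
\end{proof}

\subsection{The estimate for a single value of $t$}

\begin{proposition}\label{single}
Let $D\geq3$ and $\eps>0$. There is $\tau=\tau(D,\eps)\in(0,\min(\eps,\frac14))$ with the following property. Let $t$ be sufficiently large in terms of $D,\eps,c_0$ and the $C_k$. Let $1\leq N\leq t$ and $T=t^{1-\tau}$. Let $f$ be admissible, and let $\chi\in C^\infty(\R)$ be supported in $\cI$, with $|\chi|\leq1$ and $|\chi^{(k)}|\leq C_kt^{k/4}$ for $k\geq1$. Then the sum
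\[
S(\omega)=\sum_n\chi(n/N)\,e\bigl(tf(n/N)+TP_\omega(n/N)\bigr)
\]
satisfies
\[
\bigl|\bigl\{\omega\in Q:|S(\omega)|>N^{1/2}t^{\frac1{D(D+1)}+\eps}\bigr\}\bigr|\leq t^{-1-\tau}.
\]
\end{proposition}

\begin{proof}
Take $\eta=\eta(D,\eps/2)$ from Theorem \ref{levelset}. Put $\tau=\min(\eta/4,\eps/20)$ and $B=t^\tau=t/T$. Then $T^{-1-\eta}\leq t^{-1-2\tau}$. It therefore suffices to write $B^{-8}N^{-1/2}S$ on $Q$, up to an error $O(1)$, as a sum of $O(\log t)$ functions to which Theorem \ref{levelset} applies.

If $N\leq T^{1/3}$, split $S$ according to the dyadic interval of length $\delta\in[1/N,2/N)$ that contains $n/N$. Each piece has at most two terms, and we are done.

Now let $N>T^{1/3}$. Let $\delta\in[T^{-1/3},2T^{-1/3})$ be a power of two, and put $M=N\delta\geq1$. Write $\chi=\sum_\theta\chi_\theta$, where $\theta$ runs over the dyadic intervals of length $\delta$, the function $\chi_\theta$ is supported in $\cI\cap[x_\theta-\delta,x_\theta+2\delta]$, and $\chi_\theta^{(k)}\ll\delta^{-k}$. The corresponding piece $S_\theta$ of $S$ is adapted to $\theta$ with constant $O_D(1)$. Expand it by \eqref{packets}, and discard the packets with $|z|>B^{1/2}$. By \eqref{nested} they are negligible on $Q$.

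If $|z|\ll B^{1/2}$, then $f+P_z/B$ is admissible, with slightly changed constants. So \eqref{vdc} and partial summation give
\[
|S_\theta(z)|^2\ll t\delta^2+N^2/t\ll BN.
\]
For each power of two $\lambda\in[1,1/\delta]$, say that a packet has \emph{class} $\lambda$ if $\lambda M\leq|S_\theta(z)|^2<2\lambda M$. We put all smaller packets in class $1$ and all larger ones in class $1/\delta$. In every class $|S_\theta(z)|^2\ll B\lambda M$. For a dyadic interval $J$ of length $\lambda\delta$, let $G_J$ be $B^{-8}N^{-1/2}$ times the sum of the packets of class $\lambda$ with $\theta\subset J$. This function is adapted to $J$. It remains to prove that $\|G_J\|_\infty^2\leq\lambda\delta$.

Fix $\omega\in\R^D$. Call $\theta\subset J$ \emph{active} if it has a packet of class $\lambda$ with $|L_\theta(\omega-z)|\leq B^{1/2}$. The other intervals contribute negligibly to $G_J(\omega)$, and each active one contributes $O(B^{-7}(\lambda\delta)^{1/2})$. So it suffices to show that there are $O(B^6)$ active intervals. We may assume that $\lambda\geq B^6$ and that some $\theta$ is active, whence $|\omega|\ll B^{1/2}$.

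Put $\Theta(x)=tf(x/N)+TP_\omega(x/N)$. On $N\cI$ we have $|\Theta'''|\asymp t/N^3\asymp B/M^3$. For each active $\theta$, with its packet $z$, choose an integer $n_\theta$ with $\chi_\theta(n_\theta/N)\neq0$. Then
\[
|S_\theta(z)|=\Bigl|\sum_h\psi(h/M)\,e\bigl(\Theta'(n_\theta)h+\Theta''(n_\theta)h^2/2\bigr)\Bigr|.
\]
Here $\psi$ absorbs the cutoff, the Taylor remainder of $\Theta$ and the phase $TP_{z-\omega}$. As functions of $h/M$, these two phases have all derivatives $O(B)$, by $t\delta^3\ll B$ and \eqref{taylor}. So Lemma \ref{quadratic} applies and gives $a_\theta$, $q_\theta$ and $\Delta_\theta\ll B^2/\lambda$.

For two active intervals we have $|\Theta''(n_\theta)-\Theta''(n_{\theta'})|\ll B\lambda/M^2$. Therefore
\[
|a_\theta q_{\theta'}-a_{\theta'}q_\theta|\ll B\lambda\,\Delta_\theta\Delta_{\theta'}\ll B^5/\lambda\leq1/B.
\]
So all active intervals have the same fraction $a/q$. Put $\Psi(x)=2q\Theta'(x)-2ax$. Then
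\begin{equation}\label{Psi}
\|\Psi(n_\theta)\|\leq B^2\Delta_\theta,\qquad\Delta_\theta=\frac qM+\frac M2|\Psi'(n_\theta)|,\qquad|\Psi''|\asymp\frac{Bq}{M^3}.
\end{equation}
The convex hull $\mathcal J$ of the points $n_\theta$ has length $O(\lambda M)$. Since $\Psi'$ is monotone, $|\Psi'|\ll B^2/(\lambda M)$ on $\mathcal J$. Hence the integer nearest to $\Psi(n_\theta)$ takes $O(B^2)$ values.

Let $x_0$ minimize $|\Psi'|$ on $\mathcal J$. On each side of $x_0$ the function $\Psi$ is monotone, $|\Psi'|$ increases away from $x_0$, and
\[
|\Psi'(x)|\asymp|\Psi'(x_0)|+Bq|x-x_0|/M^3.
\]
Only $O(1)$ intervals have $|n_\theta-x_0|<M$. Consider two of the others that lie on the same side of $x_0$ and have the same nearest integer, with $n_\theta$ the farther from $x_0$. Then $\Delta_{\theta'}\leq\Delta_\theta\ll M|\Psi'(n_\theta)|$, and \eqref{Psi} gives
\[
|n_\theta-n_{\theta'}|\,|\Psi'(n_\theta)|\ll|\Psi(n_\theta)-\Psi(n_{\theta'})|\ll B^2M|\Psi'(n_\theta)|.
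\]
Thus each integer accounts for $O(B^2)$ active intervals, and there are $O(B^4)$ in all.
\end{proof}

\subsection{The maximal estimate}

We next control all values of $t$ and all intervals $I$ by countably many smooth sums.

\begin{lemma}\label{maximal}
Let $f$ be admissible, and let $\chi$ be supported in $\cI$ with $|\chi|\leq1$. Put $S_N(t)=\sum_n\chi(n/N)e(tf(n/N))$ and $h=1/(C_1+2)$. If $t\geq2N\geq2$ and $\chi(x/N)=1$ on the interval $I$, then
\[
\sum_{n\in I}e(tf(n/N))\ll N^{1/2}+(\log t)\max_{t'\in h\Z\cap[t/2,2t]}|S_N(t')|.
\]
\end{lemma}

\begin{proof}
Choose a smooth $0\leq\psi\leq1$ that equals $1$ on $f(I/N)$, vanishes outside its $N^{-1/2}$-neighbourhood, and satisfies $\|\psi^{(k)}\|_1\ll N^{(k-1)/2}$ for $k=1,3$. Since $|f'|\geq c_0$, replacing the indicator of $I$ by $\chi(n/N)\psi(f(n/N))$ changes the sum by $O(N^{1/2})$. For $u\in f(\cI)$, Poisson summation gives
\[
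\psi(u)e(tu)=h\sum_{t'\in h\Z}\widehat\psi(t'-t)\,e(t'u).
\]
So the modified sum equals $h\sum_{t'}\widehat\psi(t'-t)S_N(t')$. We have $\widehat\psi(\xi)\ll\min(1,|\xi|^{-1},N|\xi|^{-3})$. The terms with $|t'-t|>t/2$ contribute $O(N^2/t^2)$, and the others give the stated maximum.
\end{proof}

\subsection{Applying the Borel--Cantelli lemma}

We now prove Theorem \ref{main}. For an integer $m\geq1$, let $\Omega_m$ be the event that $|\phi_g^{(k)}(x)|\geq x^{\beta-k}/m$ for $k=1,2,3$ and $x\geq m$. By countability, it suffices to fix $m$ and $\eps$ and to prove the bound $N^{1/2}t^{4\eps}$ almost surely on $\Omega_m$. Choose $D\geq3$ with $D(D+1)\geq1/\eps$, and take $\tau$ from Proposition \ref{single}.

Let $\cI=[\frac18,1]$. For a power of two $N\geq8m$ put $f_{g,N}(x)=N^{-\beta}\phi_g(Nx)$. For $g\in\Omega_m$ this function is admissible, with constants independent of $g$ and $N$. Fix a smooth $0\leq\chi\leq1$ that is supported in $\cI$ and equals $1$ on $[\frac14,\frac12]$. Let $S_N(t)$ be the sum of Lemma \ref{maximal} for $f_{g,N}$. We claim that for large $t\geq N$,
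\begin{equation}\label{probability}
\mathbb P\bigl(g\in\Omega_m,\ |S_N(t)|>N^{1/2}t^{3\eps}\bigr)\ll t^{-1-\tau/2}.
\end{equation}

Split $\chi$ smoothly into $O(t^{\tau/2})$ pieces $\chi_i$, each supported within $t^{-\tau/2}$ of a point $x_i\in\cI$. Let $S_i(g)$ be the corresponding piece of $S_N(t)$. Fix an integer $D'\geq2/\tau$. The trigonometric polynomials of degree at most $D'$ are the solutions of a linear differential equation of order $2D'+1$ with constant coefficients. So their derivatives of orders $0,\dots,2D'$ at a point can be prescribed freely, with bounds independent of the point. Hence there is a linear map $\omega\mapsto g_\omega$ into these polynomials such that
\[
\frac{x^\beta g_\omega(\log Nx)}{(1+\log Nx)^\kappa}-P_\omega(x)
\]
vanishes to order $2D'+1$ at $x_i$. For $\omega\in Q$, the coefficients of $g_\omega$ are $O((\log t)^\kappa)$, and the displayed difference is $O(t^{-2})$ on the support of $\chi_i$. Therefore
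\begin{equation}\label{perturb}
S_i(g+t^{-\tau}g_\omega)=\sum_n\chi_i(n/N)\,e\bigl(tf_{g,N}(n/N)+t^{1-\tau}P_\omega(n/N)\bigr)+O(1).
\end{equation}

Condition on the $a_l,b_l$ with $l>D'$, and use Lebesgue measure on the remaining coefficients. Let $E$ be the set of $g$ with $|S_i(g)|>2N^{1/2}t^{2\eps}$. Let $\Omega'$ be the set of $g$ whose remaining coefficients lie in $[-2,2]$ and for which $|f_{g,N}^{(k)}|\geq c_0/2$ on $\cI$ for $k=1,2,3$. For large $t$ we have $\Omega_m-t^{-\tau}g_\omega\subset\Omega'$ for all $\omega\in Q$. By translation invariance, \eqref{perturb} and Proposition \ref{single},
\[
|E\cap\Omega_m|\leq2^{-D}\int_{\Omega'}\bigl|\{\omega\in Q:g+t^{-\tau}g_\omega\in E\}\bigr|\,dg\ll t^{-1-\tau}.
\]
Summing over $i$ proves \eqref{probability}.

The bound \eqref{probability} is summable over $t\in h\Z$ and powers of two $N\leq t$. By the Borel--Cantelli lemma, almost every $g\in\Omega_m$ satisfies $S_N(t)\ll N^{1/2}t^{3\eps}$ for all these pairs. For such $g$, Lemma \ref{maximal} gives
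\[
\sum_{n\in I}e(y\phi_g(n))\ll N^{1/2}t^{4\eps}
\]
whenever $I\subset[N/4,N/2]$ and $t=yN^\beta\geq2N$. For $N\ll t<2N$ the same bound follows from \eqref{vdc}. Negative $y$ is covered by conjugation, and bounded $N$ is trivial. Finally, every interval in Theorem \ref{main} is the union of at most two intervals of the type just treated, with comparable values of $N$ and $t$.\qed

\section{Dirichlet series and polynomial families}

\subsection{The proof of Theorem \ref{lindelof}}

Take $\phi(x)=\log x$ and $\beta=\kappa=0$, so that $\log\ell_n=\phi_g(n)$. We have $|g^{(k)}|\leq1/10$ for $k=1,2,3$. Moreover
\[
x\phi_g'=1+g',\qquad x^2\phi_g''=-1-g'+g'',\qquad x^3\phi_g'''=2+2g'-3g''+g''',
\]
where the derivatives of $g$ are taken at $\log x$. So every $\phi_g$ is nondegenerate.

Expand $e^{-sg(u)}=\sum_{l\in\Z}c_l(s)e^{ilu}$. The $c_l$ are entire and decay rapidly in $l$, locally uniformly in $s$. Hence
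\[
\zeta_g(s)=\sum_{l\in\Z}c_l(s)\,\zeta(s-il),
\]
which gives the continuation.

Let $s=\frac12+it$ with $|t|$ large. Since $|g'|\leq1/10$, integration by parts gives $c_l(s)\ll_A|l|^{-A}$ for $|l|>|t|/2$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_l|c_l(s)|\ll|t|^{1/2}$. For $|l|\leq|t|/2$ we have
\[
\zeta(s-il)=\sum_{n\leq|t|}n^{-s+il}+O(|t|^{-1/2})
\]
by \cite[Theorem 4.11]{Titchmarsh}. Consequently
\[
\zeta_g(\tfrac12+it)=\sum_{n\leq|t|}\ell_n^{-1/2-it}+O(1).
\]
Split this sum into dyadic blocks $[N,2N)$ and remove the monotone weight $\ell_n^{-1/2}\asymp N^{-1/2}$ by partial summation. For almost every $g$, each block with $N\leq|t|/2\pi$ is $O(|t|^\eps)$ by Theorem \ref{main}. The remaining blocks are $O(1)$ by \eqref{vdc}.\qed

\subsection{The proof of Theorem \ref{finite}}

Extend $f$ smoothly to $\R$. After replacing $N$ by $4N$ and rescaling, the interval $[1,2]$ becomes $[\frac14,\frac12]$. The polynomials in question are covered by countably many compact sets $\Omega$ with the following property. For all $P$ in a bounded neighbourhood $\Omega'$ of $\Omega$, the function $f+P$ is admissible, with fixed constants, on a fixed interval $\cI$ containing $[\frac14,\frac12]$ in its interior.

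Fix such an $\Omega$ and a smooth $0\leq\chi\leq1$ that is supported in $\cI$ and equals $1$ on $[\frac14,\frac12]$. For $t\geq N$, let $E$ be the set of $P$ for which the sum $S_N(t)$ with phase $f+P$ exceeds $N^{1/2}t^{1/(D(D+1))+\eps}$ in modulus. For large $t$, Proposition \ref{single} gives
\[
|E\cap\Omega|\leq2^{-D}\int_{\Omega'}\bigl|\{\omega\in Q:P+t^{-\tau}P_\omega\in E\}\bigr|\,dP\ll t^{-1-\tau}.
\]
This is summable over $t\in h\Z$ and powers of two $N\leq t$. The Borel--Cantelli lemma and Lemma \ref{maximal} give the theorem for $t\geq2N$, and \eqref{vdc} covers $N\ll t<2N$.\qed

\end{document}
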